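\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\begin{document}

\title{Counting cycles in planar triangulations\\ by a dimension argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
{\bf Abstract.} Lo and Zamfirescu proved that a planar $n$-vertex triangulation $G$ has $\Omega(n)$ cycles of each length from $3$ to $3 + \max \{ {\rm rad}(G^*), \lceil (\frac{n-3}{2})^{\log_3 2} \rceil \}$. We give a short proof in which their counting bases are replaced by a dimension count. It yields a stronger statement: there are at least $\frac{n}{12}-1$ cycles of each length from $3$ to two thirds of the circumference. The same argument gives at least $n-3$ cycles of each length from $3$ to $n$ if $G$ has at most one separating triangle.
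\end{minipage}
\end{center}

\bigskip

\section{Introduction}

By a \emph{triangulation} we mean a simple graph on $n \ge 4$ vertices, embedded in the sphere so that all faces are triangles. Such a graph $G$ is 3-connected and has $2n-4$ faces. We write $c_k(G)$ for its number of $k$-cycles, ${\rm circ}(G)$ for the length of a longest cycle, and ${\rm rad}(G^*)$ for the radius of its dual $G^*$. A bound $\Omega(n)$ means at least $\varepsilon n$ for all $n \ge n_0$, where $\varepsilon>0$ and $n_0$ are absolute constants.

Hakimi and Schmeichel~\cite{HS79} gave linear lower bounds on $c_k(G)$ for $k \le 5$, and showed that all lengths from $3$ to ${\rm circ}(G)$ occur. A linear bound cannot hold for all these lengths, since Hakimi, Schmeichel, and Thomassen~\cite{HST79} found arbitrarily large triangulations with just four hamiltonian cycles. Lo and Zamfirescu established one on a long initial segment.

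\begin{known}[{\cite[Theorem~1]{LZ}}] \label{thm:LZ}
If $G$ is an $n$-vertex triangulation and
$$3 \le k \le 3 + \max \left\{ {\rm rad}(G^*), \left\lceil \left(\tfrac{n-3}{2}\right)^{\log_3 2} \right\rceil \right\},$$
then $c_k(G) \in \Omega(n)$.
\end{known}

For the first term of the maximum, their proof counts strips of triangles. For the second, it finds linearly many suitable three-edge paths at vertices of small degree and extends them to long cycles by a lemma of Sheppardson and Yu~\cite{SY02} on circuit graphs. It then shortens these cycles while keeping the paths, and applies the Counting Base Lemma of Brinkmann, Souffriau, and Van Cleemput~\cite{BSV18} to control how often a cycle is counted. The lengths $k \le 6$ are treated separately.

Our proof rests on the following observation. If two different triangles can be cut off a $(k+1)$-cycle, then the two resulting $k$-cycles enclose regions whose characteristic vectors differ in only two coordinates. When such differences involve linearly many faces, they span a space of linear dimension, and so there are linearly many $k$-cycles. It does not matter how often a cycle is used. We thus need no counting bases, degree conditions, or circuit graphs.

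Theorem~\ref{thm:LZ} asserts in particular that a cycle of length $\Omega(n^{\log_3 2})$ exists. The existence of one such cycle is all that we import, apart from Euler's formula and Menger's theorem.

\begin{known}[Chen and Yu~\cite{CY02}; stated in this form in~\cite{CSYZ}] \label{thm:CY}
Every $3$-connected planar graph on $n$ vertices has a cycle of length at least $n^{\log_3 2}$.
\end{known}

Several ingredients have precedents. Shrinking a cycle one face at a time is used in~\cite{LZ}, and our treatment of the radius is a shortened form of the strip argument given there. Counting objects through the dimension of their span is a classical device for perfect matchings, see Edmonds, Lov\'asz, and Pulleyblank~\cite{ELP82}. That any vertex of a 3-connected graph lies on a cycle of at least two thirds of the maximum length is a special case of a theorem of Saito~\cite{Sa89}; Lemma~\ref{lem:fan} adds one rerouting step to the standard proof of this case.

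We use the following terminology. A cycle $C$ in a triangulation splits the faces into two sets, one on each side. Each of these sets is a \emph{disc} with \emph{boundary} $C$ and \emph{perimeter} $|E(C)|$. A vertex or edge of a face of a disc $D$ is \emph{interior} if it is not on the boundary, and a \emph{chord} of $D$ is an interior edge with both ends on the boundary. A face is an \emph{ear} of $C$ if exactly two of its edges lie on $C$, and the \emph{ears} of $D$ are those faces of $D$ which are ears of its boundary.

A face $f \in D$ is \emph{removable} if it is an ear of $D$, or if it has a boundary edge whose opposite vertex is interior. In both cases $D - f := D \setminus \{f\}$ is a disc. In the first case two boundary edges are replaced by one, so the perimeter drops by one. In the second case one is replaced by two, so the perimeter rises by one.

Section~2 contains the whole proof of Theorem~\ref{thm:LZ}, in a stronger form. In Section~3 we apply the same argument to triangulations with at most one separating triangle, and Section~4 discusses its limits.

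\section{Linearly many cycles of short and medium length}

Throughout this section, $G$ is an $n$-vertex triangulation and $k \ge 3$ is an integer. We begin by finding removable faces.

\begin{lemma} \label{lem:removable}
A disc $D$ with more than one face has at least two removable faces, and at least three if it has an interior vertex.
\end{lemma}

\begin{proof}
We use induction on $|D|$. Suppose that $D$ has no chord, and consider the face of $D$ on a boundary edge. Its third vertex is interior, as otherwise all three of its edges would be on the boundary and $|D| = 1$. So every boundary edge gives its own removable face, and there are at least three.

Now let a chord $e$ split $D$ into discs $D_1$ and $D_2$. If $D_i$ is a single face, it is an ear of $D$. Otherwise we apply induction to $D_i$. Only one face of $D_i$ contains $e$, and every other removable face of $D_i$ is removable in $D$. Hence each $D_i$ supplies at least one removable face of $D$, and at least two if it has an interior vertex. As every interior vertex of $D$ is interior to $D_1$ or $D_2$, we are done.
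\end{proof}

Call a face $f$ \emph{$k$-exchangeable} if there are discs $D_1, D_2$ of perimeter $k$ with $D_1 \setminus D_2 = \{f\}$ and $|D_2 \setminus D_1| = 1$. The next lemma is our counting tool.

\begin{lemma} \label{lem:dimension}
\begin{enumerate}[label=(\roman*)]
\item Every ear of a cycle of length greater than $k$ is $k$-exchangeable.
\item If $m$ faces of $G$ are $k$-exchangeable, then $c_k(G) \ge \frac{m}{2} - 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f$ be such an ear. Among the discs of perimeter greater than $k$ having $f$ as an ear, let $D$ have the fewest faces. By Lemma~\ref{lem:removable}, $D$ has a removable face $g \ne f$. The two boundary edges of $f$ stay on the boundary of $D - g$. So if $D - g$ had perimeter greater than $k \ge 3$, it would have $f$ as an ear, against the choice of $D$. Therefore $D$ has perimeter $k+1$, and both $D_1 := D - g$ and $D_2 := D - f$ have perimeter $k$.

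\smallskip

\noindent (ii) Regard a disc as a real $0$--$1$ vector indexed by the faces of $G$, and let $W$ be the span of the discs of perimeter $k$. The two discs with a given boundary add up to the all-one vector, so $\dim W \le c_k(G) + 1$.

Each $k$-exchangeable face $f$ gives a vector $D_1 - D_2 \in W$ whose support consists of $f$ and one other face. Choose from these vectors a basis of their span. Each of the $m$ faces lies in the support of some basis vector, and each support has size two. Thus $\dim W \ge \frac{m}{2}$.
\end{proof}

To apply Lemma~\ref{lem:dimension} we need many ears of long cycles. A single long cycle provides them.

\begin{lemma} \label{lem:fan}
Let $C$ be a cycle of length $\ell$ in $G$, and let $v$ be a vertex not on $C$. Then some face incident with $v$ is an ear of a cycle of length greater than $\frac{2}{3}\ell$.
\end{lemma}

\begin{proof}
By Menger's theorem there are three paths from $v$ to $C$ which pairwise share only $v$ and meet $C$ only in their ends. These ends cut $C$ into three arcs. Let $A$ be a shortest arc, let $a$ and $b$ be its ends, and let $P$ and $Q$ be the paths from $v$ to $a$ and to $b$. The other $ab$-path $B$ in $C$ has length at least $\frac23 \ell$. It lies on one side of the cycle $A \cup P \cup Q$; let $R$ be the disc on the other side.

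List the faces of $R$ around $v$ in order as $vu_0u_1, \dots, vu_{t-1}u_t$, with $u_0$ on $P$ and $u_t$ on $Q$. Choose $i<j$ with $u_i$ on $P$, $u_j$ on $Q$, and $j - i$ minimum. Then $u_{i+1}, \dots, u_{j-1}$ avoid $P \cup Q$. They also avoid $B$, because the faces of $R$ meet $B$ only in $a$ and $b$. We therefore obtain a cycle by following $P$ from $a$ to $u_i$, then the path $u_i v u_{i+1} \ldots u_j$, then $Q$ from $u_j$ to $b$, and finally $B$. Its length is at least $\frac23 \ell + 2 \ge 4$, and the face $v u_i u_{i+1}$ is one of its ears.
\end{proof}

We can now prove the main result.

\begin{theorem} \label{thm:main}
Let $G$ be an $n$-vertex triangulation and $k \ge 3$.
\begin{enumerate}[label=(\roman*)]
\item If $k \le 3 + {\rm rad}(G^*)$, then $c_k(G) \ge \frac{n}{2} - 1$.
\item If $k \le \frac23\,{\rm circ}(G)$, then $c_k(G) \ge \frac{n}{12} - 1$.
\end{enumerate}
\end{theorem}

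\begin{proof}
(i) The faces settle $k = 3$, so let $k \ge 4$. Given a face $f$, choose a face $g$ at distance at least $k-3$ from $f$ in $G^*$. Some disc contains both, for instance the complement of a third face. Let $D$ be such a disc with the fewest faces. Only $f$ and $g$ can be removable, so $D$ has no interior vertex by Lemma~\ref{lem:removable}. Thus $D$ is a triangulated polygon, and its faces induce a tree in $G^*$ whose leaves are the ears of $D$. This tree must be a path from $f$ to $g$. Its first $k-2$ faces form a disc of perimeter $k$ with exactly two ears, one of which is $f$.

As $f$ runs through all $2n-4$ faces, each disc arises at most twice. We obtain at least $n-2$ discs of perimeter $k$, and hence at least $\frac{n}{2}-1$ boundaries.

\smallskip

\noindent (ii) Let $C$ be a longest cycle and $\ell$ its length, and let $m$ be the number of faces which are ears of cycles of length greater than $k$. By Lemma~\ref{lem:fan}, each of the $n - \ell$ vertices not on $C$ is incident with such a face, so $m \ge \frac{n-\ell}{3}$.

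Next, use Lemma~\ref{lem:removable} to delete removable faces one at a time from a disc bounded by $C$, until one face is left. The perimeter moves from $\ell$ to $3$ in steps of $\pm 1$. So for each $j \in \{k+1, \dots, \ell\}$ some step goes from $j$ to $j-1$, and the face deleted in that step is an ear of a $j$-cycle. These faces are distinct, so $m \ge \ell - k \ge \frac{\ell}{3}$.

Adding the two bounds gives $m \ge \frac{n}{6}$, and Lemma~\ref{lem:dimension} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LZ}]
Put $\alpha := \log_3 2$, and note that $2^{-\alpha} < 0.65 = \frac23 - \frac{1}{60}$. For $n \ge 3^8$ we have $n^\alpha \ge 256$, so Theorem~\ref{thm:CY} gives
$$3 + \left\lceil \left(\tfrac{n-3}{2}\right)^{\alpha} \right\rceil \;<\; 4 + 0.65\, n^\alpha \;\le\; \tfrac23\, n^\alpha \;\le\; \tfrac23\, {\rm circ}(G).$$
Hence every $k$ in the stated range is covered by Theorem~\ref{thm:main}, and $c_k(G) \ge \frac{n}{12} - 1$.
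\end{proof}

\section{Linearly many cycles of every length}

Lo and Zamfirescu also used counting bases to show that a triangulation with at most one separating triangle has $\Omega(n)$ cycles of every length from $3$ to $n$~\cite[Theorem~3(i)]{LZ}. Lemma~\ref{lem:dimension} shortens this proof too, and gives an explicit bound. We start from the same result of Brinkmann and Zamfirescu as they do, stated here for triangulations.

\begin{known}[{\cite[Lemma~14(i)]{BZ19}}] \label{thm:BZ}
Let $G$ be a triangulation with at most one separating triangle, let $uvw$ be a face such that $v$ has degree at least $4$, and let $g$ be another face. Then $G$ has a hamiltonian cycle containing $uv$, $vw$, and an edge of $g$ different from these two.
\end{known}

The switch used below for $k=n$ comes from~\cite{BSV18}.

\begin{theorem} \label{thm:all}
If an $n$-vertex triangulation $G$ has at most one separating triangle, then $c_k(G) \ge n-3$ for every $k \in \{3, \dots, n\}$.
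\end{theorem}

\begin{proof}
This is clear for $K_4$, so let $n \ge 5$. By Lemma~\ref{lem:dimension}(ii), it suffices to show that all $2n-4$ faces are $k$-exchangeable. Let $f = uvw$ be a face. As $G \ne K_4$, we may assume that $v$ has degree at least $4$. Let $g = vwx$ be the other face on $vw$, and take a hamiltonian cycle $H$ as in Theorem~\ref{thm:BZ}. It already has two edges at $v$, so it contains the path $uvwx$.

If $k<n$, we apply Lemma~\ref{lem:dimension}(i) to the ear $f$ of $H$. If $k = n$, let $D$ be the disc with boundary $H$ that contains $f$. Then $g \notin D$, and $(D - f) \cup \{g\}$ is a disc bounded by the hamiltonian cycle obtained from $H$ by replacing $uvwx$ with $uwvx$. So $f$ is $n$-exchangeable.
\end{proof}

\section{Notes}

\noindent \textbf{1.} By the examples in~\cite{HST79}, a linear lower bound fails if the factor $\frac23$ in Theorem~\ref{thm:main}(ii) is replaced by $1$. We do not know whether every factor below $1$ is admissible. This is so for hamiltonian triangulations, since the estimate $m \ge \ell - k$ in our proof then gives $c_k(G) \ge \frac{n-k}{2} - 1$.

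\smallskip

\noindent \textbf{2.} The space $W$ in Lemma~\ref{lem:dimension} has dimension at most $2n-4$, so the method gives only linear bounds. It does not recover the quadratic bounds of~\cite[Theorem~3(ii)]{LZ}, or that of Liu, Wang, and Yu~\cite{LWY22} for hamiltonian cycles in 4-connected triangulations. Nor does it bear on the constructions with few long cycles in~\cite[Theorem~2]{LZ}.

\end{document}
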